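\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\zz{{\mathfrak z}}
\def\bb{{\mathfrak b}}
\def\dd{{\mathfrak d}}
\def\cc{{\mathfrak c}}
\def\sn{{\mathfrak s\mathfrak n}}
\def\om{\omega}
\def\sq{\subseteq}
\def\res{{\upharpoonright}}
\def\rt{{\langle\rangle}}
\def\poset{{\mathbb Q}}
\def\CC{{\mathcal C}}
\def\DD{{\mathcal D}}
\def\II{{\mathcal I}}
\def\MM{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\non{{\rm non}}
\def\cov{{\rm cov}}
\def\cof{{\rm cof}}
\def\add{{\rm add}}
\def\Sigtwo{{\bf \Sigma_2^0}}
\def\Sigthree{{\bf \Sigma_3^0}}
\def\Pigtwo{{\bf \Pi_2^0}}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par\bigskip}
\def\define{\par\bigskip\noindent Define. }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\begin{center}
{\large Relatively Borel subsets and the dominating number}
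\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}

\begin{quote}
Let $\zz$ be the least size of a partial function from $2^\om$ to $2^\om$
which has no Borel extension. Miller proved the consistency of $\bb<\zz$.
We prove the consistency of $\dd<\zz$, where $\dd$ is the least size of a
dominating family in $\om^\om$. The main step is that under CH an arbitrary
set of reals can be made $\Sigthree$ relative to the ground model reals by a
proper $\om^\om$-bounding forcing. As a consequence we determine exactly which
cardinals of Cicho\'n's diagram are provably upper bounds for $\zz$.
\end{quote}

We use $\zz$ in the following form (see Miller \cite{relanal}):
$$\zz=\min\{|X| : X\sq 2^\om \mbox{ and some subset of $X$ is not Borel in }X\}.$$
Answering a question of Zapletal \cite{zap}, Miller \cite{relanal} produced a
model of $\bb=\om_1<\zz$. Our result replaces $\bb$ by $\dd$.

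\begin{theorem}\label{main}
If ZFC is consistent, then so is ZFC together with $\dd=\om_1$ and
$\zz=\cc=\om_2$. In the model, whenever $A\sq X\sq 2^\om$ and $|X|\leq\om_1$,
there is a $\Sigthree$ set $B$ with $A=B\cap X$.
\end{theorem}

Miller's model is obtained by a finite support iteration, so it satisfies
$\cov(\MM)=\dd=\cc$. We know of no earlier model even of $\cov(\MM)<\zz$.
The closest result with $\dd$ small is that of Judah and Shelah \cite{js}:
it is consistent with $\dd=\om_1$ that there is an uncountable $Q$-set, i.e.,
a set all of whose subsets are relatively $\Pigtwo$. That theorem concerns one
specially constructed set. Here we must handle every set of size $\om_1$, and
when $\dd=\om_1$ these cannot all be $Q$-sets (see the Remark at the end).

Theorem \ref{main} will be proved by iterating the following.

\begin{theorem}\label{step}
Assume CH, and let $\CC$ be a family of pairwise disjoint infinite subsets of
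$2^\om$. There is a proper $\om^\om$-bounding forcing $\poset(\CC)$ of size at
most $\om_1$ which adds a $\Pigtwo$ set $H$ such that $H\cap V\sq\bigcup\CC$
and $H\cap C\neq\emptyset$ for every $C\in\CC$.
\end{theorem}

The forcing adds a set $S\sq 2^{<\om}$ of ``marks'', and $H$ consists of the
reals having infinitely many initial segments in $S$. A condition is a finitely
branching tree of approximations to $S$. Each approximation promises that
finitely many reals will be in $H$. Such promises come from the forcing of
\cite{borhier,relanal}, and our use of compactness on tuples of reals is
modelled on the proof in \cite{relanal} that no dominating real is added.
Asking a tree to grow richer along its branches is familiar from forcing with
norms, see Ros{\l}anowski and Shelah \cite{norms}. The difficulty here is that a
fusion must leave all but countably many reals able to enter $H$. We will
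control the exceptional reals with a well-ordering.

Until Theorem \ref{step} is proved, assume CH, fix $\CC$, and fix a
well-ordering $\prec$ of $2^\om$ of type $\om_1$. For $s\in 2^{<\om}$ we call
$[s]=\{x\in 2^\om: s\sq x\}$ a cone of length $|s|$.

\define A set $E\sq 2^\om$ is {\em tame} iff every $q\in 2^\om$ has a
neighborhood $N$ such that $x\preceq q$ for all $x\in E\cap N$.

\bigskip
Finite sets are tame, and so are subsets and finite unions of tame sets. Since
$2^\om$ is compact, a tame set is $\prec$-bounded and hence countable.

\define A {\em label} is a triple $c=(k,S,P)$ where $k\in\om$,
$S\sq 2^{\leq k}$, and $P$ is a finite subset of $\bigcup\CC$. A label
$(k',S',P')$ {\em extends} $c$ iff $k'\geq k$, $S'\cap 2^{\leq k}=S$, and
$P'\supseteq P$. A {\em labelled tree} is a nonempty finitely branching tree
$T\sq\om^{<\om}$ without terminal nodes, together with labels
$c_t=(k_t,S_t,P_t)$ for $t\in T$, such that $c_u$ extends $c_t$ and $k_u>k_t$
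whenever $t\subsetneq u$.

\bigskip
Thus $k_t\geq |t|$. The root is $\rt$, and $T/t$ is the tree
$\{s: t^\frown s\in T\}$ with the inherited labels. The labels of a tree
called $T'$ are written $c'_t=(k'_t,S'_t,P'_t)$.

\define Let $t\sq u$ be nodes of a labelled tree and $x,y\in 2^\om$.
\begin{enumerate}
\item $y$ is {\em apart from $x$ at $t$} iff $y\res k_t\neq x\res k_t$.
\item $y$ is {\em clear at $t$} iff it is apart at $t$ from every member of
$P_t$.
\item The path from $t$ to $u$ {\em marks} $x$ iff $x\res i\in S_u$ for some
$i$ with $k_t<i\leq k_u$.
\item The path from $t$ to $u$ {\em spares} $y$ iff it does not mark $y$, and
$y$ is clear at every $v$ with $t\sq v\sq u$.
\end{enumerate}
A set is apart from $x$, clear, or spared iff all its members are. Reals which
are apart at $t$ stay apart above $t$. The concatenation of two paths sparing
$y$ spares $y$. Whether a path ending at $u$ marks or spares $y$ depends only
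on $y\res k_u$.

\define Let $j\in\om$ and $t\in T$, and let $Y$ be clear at $t$ with
$|Y|\leq j+|t|$. Then $x\in E^T_j(t,Y)$ iff there is $Z\sq 2^\om$ such that
\begin{itemize}
\item $|Y|+|Z|\leq j+|t|$, and $Z$ is both clear at $t$ and apart from $x$ at
$t$, but
\item no path starting at $t$ spares $Y\cup Z$ and marks $x$.
\end{itemize}
We call such a $Z$ a {\em witness} for $x$. Put
$D_j(T)=\bigcup_{t\in T}E^T_j(t,\emptyset)$.

\bigskip
In compactness arguments we represent sets of size at most $r$ by tuples of
length at most $r$, with repetitions allowed. These tuples form a compact
space.

\begin{lemma}\label{compact}
Each $E^T_j(t,Y)$ is compact.
\end{lemma}
\proof
The pairs $(x,Z)$ satisfying the first clause form a compact set. For each
path, the pairs for which it spares $Y\cup Z$ and marks $x$ form an open set.
So the pairs satisfying both clauses form a compact set, and $E^T_j(t,Y)$ is
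its projection.
\qed

\noindent Define. A labelled tree $T$ is a {\em $j$-condition} iff the
following hold. In (C1)--(C4), $t$ is any node and $Y$ is any set which is
clear at $t$ and has size at most $j+|t|$.
\begin{enumerate}
\item[(C1)] The path from $t$ to some immediate successor of $t$ spares $Y$.
\item[(C2)] If $|Y|<j+|t|$ and $z\in 2^\om\setminus P_t$, then some path from
$t$ spares $Y$ and ends at a node where $z$ is clear.
\item[(C3)] $E^T_j(t,Y)$ is tame.
\item[(C4)] $E^T_j(t,\emptyset)\cap P_t=\emptyset$.
\item[(C5)] For each $C\in\CC$, either $C\setminus D_j(T)$ is infinite, or
$C\cap P_u\neq\emptyset$ for all but finitely many $u\in T$.
\end{enumerate}
Let $\poset(\CC)$ be the set of $0$-conditions, which we just call conditions.
Put $T'\leq T$ iff there is a map $\pi:T'\to T$ such that $t\subsetneq u$
implies $\pi(t)\subsetneq\pi(u)$, and $c'_t$ extends $c_{\pi(t)}$ for all
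$t\in T'$.

\bigskip
This is a preorder, and by CH it has size at most $\om_1$. The sets
$E^T_j(t,Y)$ increase with $j$, so a $j$-condition is an $i$-condition for
$i\leq j$. If $T$ is a $j$-condition, then $T/t$ is a $(j+|t|)$-condition and
$T/t\leq T$. By repeating (C1), a set $Y$ as above can be spared along an
infinite branch starting at $t$.

For an example of a condition, let $k_t=|t|$ and $P_t=\emptyset$, and let the
immediate successors of $t$ realize all ways of extending $S_t$ by one level.
Here $E^T_0(t,Y)\sq Y$, and (C1)--(C5) follow at once.

\begin{lemma}\label{order}
Suppose $T'\leq T$ are conditions.
\begin{enumerate}
\item $c'_\rt$ extends $c_\rt$.
\item For each $t\in T'$ there is $u\in T$ with $S'_t\sq S_u$.
\item For each $n$, $T'$ is compatible with some $T/u$ where $|u|=n$.
\end{enumerate}
\end{lemma}
\proof
Let $\pi$ witness $T'\leq T$. Note that $|\pi(t)|\geq|t|$ and
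$T'/t\leq T/\pi(t)$. Part (1) holds because $c'_\rt$ extends $c_{\pi(\rt)}$.
For (2), take $v\supseteq t$ in $T'$ with $|v|\geq k'_t$ and let $u=\pi(v)$.
Then $k_u\geq k'_t$, so $S'_t\sq S'_v\cap 2^{\leq k_u}=S_u$. For (3), take
$t\in T'$ of length $n$ and let $u=\pi(t)\res n$.
\qed

The next two lemmas provide the ways to keep a real out of $H$ and to put one
in.

\begin{lemma}\label{spare}
Suppose $T$ is a $j$-condition, $Y$ is clear at $\rt$, and $|Y|\leq j$. Let
$$T^Y=\{t\in T:\mbox{ the path from $\rt$ to $t$ spares }Y\}.$$
Then $T^Y$ is a condition and $T^Y\leq T$. If $T'\leq T^Y$, $t\in T'$, and
$y\in Y$, then $y\notin P'_t$, and $y\res i\notin S'_t$ for all $i>k_\rt$.
\end{lemma}
\proof
The set $Y$ is clear at each $t\in T^Y$, and any path in $T$ which starts at
such a $t$ and spares $Y$ lies in $T^Y$. Let $Y'$ be clear at $t$ with
$|Y'|\leq|t|$. Applying (C1) and (C2) in $T$ to $Y\cup Y'$ gives (C1) and (C2)
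in $T^Y$ for $Y'$. In particular $T^Y$ has no terminal nodes. Also
$$E^{T^Y}_0(t,Y')\sq E^T_j(t,Y\cup Y'),$$
which gives (C3). If $x\in P_t$, then $Y$ is apart from $x$ at $t$. So a
witness $Z$ for $x\in E^{T^Y}_0(t,\emptyset)$ would yield the witness
$Y\cup Z$ for $x\in E^T_j(t,\emptyset)$. This gives (C4).

For (C5) it suffices to show that $D_0(T^Y)\sq D_j(T)\cup Y$. Suppose
$x\notin Y$ and $Z$ is a witness for $x\in E^{T^Y}_0(t,\emptyset)$. By (C1)
there is a path in $T$ from $t$ which spares $Y\cup Z$ and ends at a node $v$
where $Y\cup Z$ is apart from $x$. Then $Y\cup Z$ is a witness for
$x\in E^T_j(v,\emptyset)$.

The inclusion map shows $T^Y\leq T$. The assertion about $S'_t$ follows from
Lemma \ref{order}(2). If $y\in P'_t$, then by (C4) some path from $t$ in $T'$
marks $y$, which contradicts that assertion.
\qed

\begin{lemma}\label{promise}
For each $C\in\CC$ the set
$\DD_C=\{T\in\poset(\CC): P_\rt\cap C\neq\emptyset\}$ is dense and open.
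\end{lemma}
\proof
It is open by Lemma \ref{order}(1). Let $T$ be a condition. If some $P_t$ meets
$C$, then $T/t\in\DD_C$. Otherwise (C5) gives $x\in C\setminus D_0(T)$. Let
$T'$ be the result of adding $x$ to every $P_t$. We need only check that $T'$
is a condition.

Suppose $y$ is clear at $t$ in $T'$. Then $y$ is apart from $x$ at $t$ and
above, so a path from $t$ spares $y$ in $T'$ iff it does so in $T$. This gives
(C1), and it gives $E^{T'}_0(t,Y)\sq E^T_0(t,Y)$ whenever the left side is
defined. Since $x\notin D_0(T)$, we get (C3), (C4), and (C5).

For (C2), let $Y$ be clear at $t$ in $T'$, $|Y|<|t|$, and
$z\notin P_t\cup\{x\}$. Working in $T$, use (C2) to spare $Y$ up to a node
where $z$ is clear. Then use (C1) to spare $Y\cup\{z\}$ up to a node where $z$
is apart from $x$. At this node $z$ is clear in $T'$.
\qed

For $G$ which is $\poset(\CC)$-generic over $V$, let $S^G$ be the union of the
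sets $S_\rt$ of the conditions in $G$, and let
$$H=\{x\in 2^\om:\exists^\infty i\;\; x\res i\in S^G\}.$$

\begin{lemma}\label{generic}
$H\cap V\sq\bigcup\CC$, and $H$ meets every $C\in\CC$.
\end{lemma}
\proof
Work in $V$. Let $y\notin\bigcup\CC$ and let $T$ be a condition. No $P_t$
contains $y$, so (C2) at a node of length $1$ gives $u\neq\rt$ at which $y$ is
clear. By Lemma \ref{spare}, $(T/u)^{\{y\}}$ is a condition below $T$ which
forces $y\notin H$.

By Lemma \ref{promise} it remains to show that $T$ forces $x\in H$ whenever
$x\in P_\rt$. Given $T'\leq T$ and $l\in\om$, take $t\in T'$ with
$k'_t\geq l$. Since $x\in P'_t$, by (C4) a path from $t$ to some $u$ marks $x$.
Then $T'/u$ forces that $x\res i\in S^G$ for some $i>l$.
\qed

We turn to properness and $\om^\om$-bounding, beginning with a single step of
the fusion.

\define Let $R$ be an $n$-condition and $\DD$ a dense open set. An {\em answer}
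to $(R,\DD)$ is an $(n+1)$-condition $R'\in\DD$ such that $R'\leq R$ by a map
$\pi$ with $\pi(\rt)\neq\rt$.

\bigskip
The root label of an answer extends the root label of $R$ and has a larger
$k$. So these two labels could be those of a node and an immediate successor
in a labelled tree. We say that $R'$ marks or spares a real iff this two-node
path does.

\begin{lemma}\label{answer}
Let $R$ be an $n$-condition with labels $c_t=(k_t,S_t,P_t)$, let $\DD$ be dense
open, and let $Y$ be clear at the root of $R$ with $|Y|\leq n$.
\begin{enumerate}
\item[(a)] Some answer spares $Y$.
\item[(b)] If $|Y|<n$ and $z\notin P_\rt$, then some answer spares $Y$ and has
$z$ clear at its root.
\item[(c)] If $x\notin E^R_n(\rt,Y)$, $|Y|+|Z|\leq n$, and at the root of $R$
the set $Z$ is clear and apart from $x$, then some answer spares $Y\cup Z$ and
marks $x$.
\end{enumerate}
In each case, finitely many answers suffice for any compact set of instances.
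\end{lemma}
\proof
We first show:
\begin{quote}
$(*)$ If $u\in R$ and $X$ is clear at $u$ with $|X|\leq n$, then there is an
answer whose root label $(k',S',P')$ extends $c_u$, such that $X$ is clear at
its root and $y\res i\notin S'$ for all $y\in X$ and $i>k_u$.
\end{quote}
Choose $T'\leq (R/u)^X$ in $\DD$. By Lemma \ref{spare}, $X$ is disjoint from
every $P'_t$, and no $S'_t$ contains any $y\res i$ with $y\in X$ and $i>k_u$.
Start at a node of $T'$ of length $n+1$. Apply (C2) once for each member of
$X$, making it clear while sparing the members already treated. We arrive at a
node $v$ with $|v|\geq n+1$ where all of $X$ is clear. Then $T'/v$ is the answer
required by $(*)$.

For (a) apply $(*)$ with $u=\rt$ and $X=Y$. For (b) take $u$ from (C2) and let
$X=Y\cup\{z\}$. For (c) take $u$ so that the path from $\rt$ to $u$ spares
$Y\cup Z$ and marks $x$, and let $X=Y\cup Z$.

Whether an answer with root label $(k',S',P')$ works for an instance depends
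only on the first $k'$ bits of the reals involved. So each answer works on a
relatively open set of instances, and the last assertion follows.
\qed

\begin{lemma}\label{fusion}
Let $M$ be a countable elementary submodel of $H(\theta)$, $\theta$ large,
containing $\prec$, $\CC$, and a condition $T$. Then there is a condition
$T^*\leq T$ such that for every dense open $\DD\in M$ some finite subset of
$\DD\cap M$ is predense below $T^*$.
\end{lemma}
\proof
List the dense open sets in $M$ as $(\DD_n:n<\om)$. Fix an enumeration of
$M\cap 2^\om$ in type $\om$ and let $W_n$ be the set of its first $n$ terms.
Note that $M\cap 2^\om$ is an initial segment of $\prec$.

We build $T^*$ level by level, attaching to each $t\in T^*$ a $|t|$-condition
$R^t\in M$. The label $(k_t,S_t,P_t)$ of $t$ is the root label of $R^t$. Start
with $R^\rt=T$. For $Y\sq W_{|t|}$ which is clear at $t$ write
$$F(t,Y)=E^{R^t}_{|t|}(\rt,Y).$$
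This set is compact and tame. Being a countable element of $M$, it is a subset
of $M$.

Suppose $|t|=n$ and $R^t$ is given. We choose finitely many answers to
$(R^t,\DD_n)$, and for each of them we create an immediate successor $u$ of $t$
with that answer as $R^u$. The following three steps use only parameters from
$M$, so by elementarity we may carry them out in $M$.

\bigskip\noindent{\bf Step 1}.
By Lemma \ref{answer}(a) choose finitely many answers so that each set which is
clear at $t$ and has size at most $n$ is spared by one of them. Call the
resulting successors of $t$ {\em principal}.

\bigskip\noindent{\bf Step 2}.
Let $L_t$ be the union of all $F(u,Y)$ where $u$ is $t$ or a principal
successor of $t$, and $Y\sq W_n$ is clear at $u$. The union is finite, so $L_t$
is tame. Choose $h_t\in\om$ which, for every $s\subsetneq t$, exceeds $h_s$ and
the lengths of all cones selected at $s$. (So $h_t\geq|t|$.) Take it so large
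that
\begin{enumerate}
\item[(i)] if $u$ is a principal successor of $t$, then distinct members of
$P_u$ have distinct restrictions to $h_t$,
\item[(ii)] if $q\in W_n$, then every member of $L_t\cap[q\res h_t]$ is
$\preceq q$, and
\item[(iii)] if $x\in P_t$, then $[x\res h_t]\cap F(t,\emptyset)=\emptyset$.
\end{enumerate}
Item (iii) is possible by Lemma \ref{compact} and (C4) for $R^t$.

Now let $Y\sq W_n$ be clear at $t$. Each $q\in F(t,Y)$ lies in a cone $N$ of
length at least $h_t$ such that
\begin{enumerate}
\item[(iv)] every member of $L_t\cap N$ is $\preceq q$.
\end{enumerate}
Call $q$ the center of $N$. Select finitely many of these cones which cover
$F(t,Y)$, and let $U(t,Y)$ be their union.

\bigskip\noindent{\bf Step 3}.
By Lemma \ref{answer}(b) and (c) choose finitely many further answers so that:
\begin{enumerate}
\item[(v)] If $Y$ is clear at $t$, $|Y|<n$, and $z\res h_t\neq x\res h_t$ for
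all $x\in P_t$, then one of them spares $Y$ and has $z$ clear at its root.
\item[(vi)] If $Y\sq W_n$ and $Z$ are clear at $t$, $|Y|+|Z|\leq n$,
$x\notin U(t,Y)$, and $Z$ is apart from $x$ at $t$, then one of them spares
$Y\cup Z$ and marks $x$.
\end{enumerate}
The set of instances is compact in both cases, since in (vi) there are finitely
many $Y$ and each $U(t,Y)$ is clopen.

\bigskip
This defines the labelled tree $T^*$. From now on paths are taken in $T^*$, and
$E^*(t,Y)$ stands for $E^{T^*}_0(t,Y)$. The point of selecting the cones after
the principal successors is the following.

\bigskip\noindent{\bf Claim}.
Suppose $Y\sq W_{|t|}$ is clear at $t$ and $x\in E^*(t,Y)$. Then $x\in M$, and
$x\preceq q$ for some $q\in F(t,Y)\cap[x\res h_t]$.

\proof
Let $Z$ be a witness for $x$. By Step 1 there is a branch
$t=t_0\subsetneq t_1\subsetneq\cdots$ which spares $Y\cup Z$ and in which each
$t_{i+1}$ is a principal successor of $t_i$. For every $i$ we have
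$x\in U(t_i,Y)$, since otherwise (vi) at $t_i$ would give a path from $t$ which
spares $Y\cup Z$ and marks $x$. So $x$ lies in one of the cones $N_i$ selected
for $(t_i,Y)$. Let $q_i\in F(t_i,Y)$ be its center.

The cones $N_i$ all contain $x$ and their lengths increase strictly. Hence
$N_{i+1}\sq N_i$ and $\bigcap_i N_i=\{x\}$. Since $t_{i+1}$ is principal,
$q_{i+1}\in L_{t_i}\cap N_i$, and so $q_{i+1}\preceq q_i$ by (iv). As $\prec$ is
a well-ordering, the $q_i$ are eventually constant. Their final value is in
every $N_i$, so it is $x$. Therefore $x\in M$ and $x\preceq q_0$. Finally
$q_0\in N_0\sq[x\res h_t]$. This proves the Claim.

\bigskip
It follows that for every $t$ and every $Y$ clear at $t$ with $|Y|\leq|t|$,
\begin{equation}\label{inM}
E^*(t,Y)\sq M\cup Y.
\end{equation}
Indeed, let $Z$ be a witness for $x\in E^*(t,Y)$, where $x\notin Y$. By Step 1
we can spare $Y\cup Z$ from $t$ up to a node $v$ where $Y\cup Z$ is apart from
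$x$. Then $Y\cup Z$ is a witness for $x\in E^*(v,\emptyset)$, and the Claim
gives $x\in M$.

We now verify that $T^*$ is a condition.

\medskip
(C1) holds by Step 1.

\medskip
(C2) Suppose it fails for $t,Y,z$. Take a branch
$t=t_0\subsetneq t_1\subsetneq\cdots$ of principal successors which spares $Y$.
By (v), for each $i$ there is $x_i\in P_{t_i}$ with
$x_i\res h_{t_i}=z\res h_{t_i}$. Both $x_i$ and $x_{i+1}$ belong to
$P_{t_{i+1}}$, and they agree up to $h_{t_i}$, so they are equal by (i). Hence
$z=x_0\in P_t$, a contradiction.

\medskip
(C3) Fix $t$, $Y$, and $q\in 2^\om$. If $q\notin M$, then all reals in $M$
precede $q$. So by (\ref{inM}) any neighborhood of $q$ which misses
$Y\setminus\{q\}$ is as required.

Suppose $q\in M$. Choose $m\geq|t|$ so that $\{q\}\cup(Y\cap M)\sq W_m$ and
$y\res m\neq q\res m$ for all $y\in Y\setminus M$. Let
$h=\max\{h_v: v\in T^*,\ |v|=m\}$, so $h\geq m$. We show that every
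$x\in E^*(t,Y)\cap[q\res h]$ is $\preceq q$. Let $Z$ be a witness for $x$, and
take a path from $t$ which spares $Y\cup Z$ and ends at a node $v$ of length
$m$. Since $k_v\geq m$, the set $Z\cup(Y\setminus M)$ is apart from $x$ at $v$.
It is therefore a witness for $x\in E^*(v,Y\cap M)$. By the Claim,
$x\preceq q'$ for some $q'\in F(v,Y\cap M)\sq L_v$ with
$$q'\res h_v=x\res h_v=q\res h_v.$$
By (ii) at $v$ we have $q'\preceq q$.

\medskip
(C4) If $x\in P_t$, then (iii) and the Claim show that
$x\notin E^*(t,\emptyset)$.

\medskip
(C5) By (\ref{inM}), $D_0(T^*)\sq M$. So if $C\in\CC$ is disjoint from $M$, then
$C\setminus D_0(T^*)=C$ is infinite. If $C$ meets $M$, then $C\in M$, because
the members of $\CC$ are pairwise disjoint. In this case the set $\DD_C$ of
Lemma \ref{promise} is some $\DD_n$, and $P_u$ meets $C$ whenever $|u|>n$.

\medskip
Next we show that $T^*/t\leq R^t$ for every $t\in T^*$. Whenever $u$ is an
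immediate successor of $s$, fix $\pi_u:R^u\to R^s$ witnessing $R^u\leq R^s$ with
$\pi_u(\rt)\neq\rt$. For $u\supseteq t$ let $\sigma_u:R^u\to R^t$ be the
composition of these maps along the path from $t$ to $u$, and put
$\pi(u)=\sigma_u(\rt)$. The label of $u$ is the root label of $R^u$, so it
extends the label of $\pi(u)$ in $R^t$. If $u$ is an immediate successor of
$s\supseteq t$, then
$$\pi(u)=\sigma_s(\pi_u(\rt))\supsetneq\sigma_s(\rt)=\pi(s).$$
Thus $\pi$ witnesses $T^*/t\leq R^t$.

In particular $T^*\leq T$. Moreover $\{R^u:u\in T^*,\ |u|=n+1\}$ is a finite
subset of $\DD_n\cap M$, and by Lemma \ref{order}(3) it is predense below $T^*$.
\qed

We can now finish the proof of Theorem \ref{step}. The condition $T^*$ is
$(M,\poset(\CC))$-generic, so $\poset(\CC)$ is proper. If $\tau\in M$ is a name
for an element of $\om^\om$, then for each $i$ finitely many conditions deciding
$\tau(i)$ are predense below $T^*$. So $T^*$ forces that $\tau$ is bounded by a
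ground model function. Lemma \ref{generic} gives the rest.
\qed

To deduce Theorem \ref{main}, write $x^{(n)}$ for the real consisting of $n$
zeros, then a one, then $x$. The map $(n,x)\mapsto x^{(n)}$ is continuous and
one-to-one. For $A\sq 2^\om$ let
$$\CC_A=\bigl\{\{x^{(n)}:n<\om\}: x\in A\bigr\}.$$
If CH holds and $H$ is added by $\poset(\CC_A)$, then
$B=\{x:\exists n\;\; x^{(n)}\in H\}$ is a $\Sigthree$ set with $B\cap V=A$.

We use the following standard theorems of Shelah (see \cite{shelah} or Abraham
\cite{abraham}). Assume GCH, and consider a countable support iteration of
length $\om_2$ whose iterands are forced to be proper and of size at most
$\om_1$. It is proper and $\om_2$-cc, and it forces $\cc\leq\om_2$. The
intermediate models $V_\alpha$, $\alpha<\om_2$, satisfy CH and
$2^{\om_1}=\om_2$, and every set of at most $\om_1$ reals in the final model
belongs to one of them. If the iterands are forced to be $\om^\om$-bounding,
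then the iteration is $\om^\om$-bounding.

Perform such an iteration, using $\poset(\CC_{A_\alpha})$, as defined in
$V_\alpha$, at stage $\alpha$. By the usual bookkeeping arrange that every set
of at most $\om_1$ reals in the final model is $A_\alpha$ for unboundedly many
$\alpha<\om_2$. The ground model functions are dominating in the final model, so
$\dd=\om_1$. Given $A\sq X\sq 2^\om$ there with $|X|\leq\om_1$, choose $\alpha$
with $X\in V_\alpha$ and $A_\alpha=A$. The $\Sigthree$ set $B$ added at stage
$\alpha$ satisfies $B\cap X=A$, and by absoluteness this remains true in the
final model. Hence $\om_2\leq\zz\leq\cc\leq\om_2$.
\qed

Let $\sn$ be the least size of a set of reals having a relatively analytic
subset which is not relatively coanalytic. Let $\sn^*$ be defined in the same
way with ``Borel'' in place of ``coanalytic'' (see \cite{zap,podge}). Since
$\zz\leq\sn^*\leq\sn$, Theorem \ref{main} also gives the consistency of
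$\dd<\sn^*$ and of $\dd<\sn$. This strengthens the consistency of $\bb<\sn$
from \cite{relanal}.

Write $\MM$ and $\NN$ for the meager and null ideals. The next proposition
limits any further improvement, and we do not claim it as new. For category it
follows from Miller's theorem \cite{podge} that $\sn^*\leq\non(\MM)$. The proof
below is Sierpi\'nski's classical argument about well-orderings.

\begin{prop}\label{upper}
$\zz\leq\non(\MM)$ and $\zz\leq\non(\NN)$.
\end{prop}
\proof
Let $\II$ be $\MM$ or $\NN$. Take $X\notin\II$ of size $\kappa=\non(\II)$ which
is closed under finite changes. By the zero-one law every Borel set disjoint
from $X$ is in $\II$. Hence so is every Borel set which meets $X$ in fewer than
$\kappa$ points.

Let $<$ well-order $X$ in type $\kappa$. If $\kappa<\zz$, there is a Borel
$B\sq 2^\om\times 2^\om$ with $B\cap X^2=\{(x,y):x<y\}$. The set of $y$ for
which $\{x:(x,y)\in B\}\in\II$ is Borel (see Kechris \cite{kechris} 16.1 and
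17.25) and contains $X$, so its complement is in $\II$. By the Kuratowski--Ulam
or Fubini theorem, $B$ is meager or null, respectively. The same argument with
the coordinates exchanged applies to the complement of $B$, which is a
contradiction.
\qed

\begin{cor}
Assume ZFC is consistent, and let ${\mathfrak x}$ be one of the ten cardinals of
Cicho\'n's diagram. Then ZFC proves $\zz\leq{\mathfrak x}$ iff ${\mathfrak x}$
is one of $\non(\MM)$, $\non(\NN)$, $\cof(\MM)$, $\cof(\NN)$.
\end{cor}
\proof
These four are upper bounds by Proposition \ref{upper}. In the model of Theorem
\ref{main} each of $\add(\NN)$, $\add(\MM)$, $\bb$, $\cov(\MM)$, and $\dd$ is
$\om_1<\zz$. The remaining case is well known. Martin's axiom for
$\sigma$-centered posets implies $\zz=\cc$ by almost disjoint coding \cite{ms},
and it is consistent with $\cov(\NN)=\om_1<\cc$ (see \cite{barto} section 6.5).
\qed

\noindent Remark.
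The class $\Sigthree$ in Theorem \ref{main} cannot be replaced by $\Pigtwo$ or
$\Sigtwo$. By a result of Rothberger, proved in \cite{relanal}, if $\bb=\om_1$
then some set of reals of size $\om_1$ has a countable subset which is not
relatively $\Pigtwo$. Our construction needs CH at every stage, and we do not
know whether $\dd=\om_1$ is consistent with $\zz>\om_2$. We also do not know
whether $\dd$ and $\cov(\NN)$ can be below $\zz$ in the same model.

\end{document}
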